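# Transference of absolute dilations characterizes amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy and Zadeh proved that, on an amenable discrete group, a unital completely positive Fourier multiplier has an absolute dilation if and only if its Herz–Schur multiplier has one. They asked whether this holds on every discrete group. We prove that it fails on every nonamenable discrete group. We also prove that every nonabelian discrete group carries a unital completely positive multiplier for which neither dilation exists.

## 1. Introduction

Throughout, $(N,\tau)$ denotes a von Neumann algebra with a faithful normal tracial state. Inner products are linear in the second variable.

Let $\mathcal A$ be a von Neumann algebra with a normal semifinite faithful trace. A map $T:\mathcal A\to\mathcal A$ is *absolutely dilatable* if
$$T^k=\mathbb E_J\beta^kJ\qquad(k\ge0).$$
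Here $J$ is a normal unital trace preserving $*$-homomorphism into another such algebra, $\beta$ is a trace preserving automorphism of that algebra, and $\mathbb E_J$ is the conditional expectation associated with $J$.

Let $G$ be a discrete group, and let $\mathcal P(G)$ be the set of positive definite functions $u$ with $u(1)=1$. Each such $u$ defines a Fourier multiplier $M_u:\lambda(g)\mapsto u(g)\lambda(g)$ on $VN(G)$, and a Herz–Schur multiplier $S_u:[a_{st}]\mapsto[u(st^{-1})a_{st}]$ on $B(\ell^2G)$. Put
$$\mathcal F(G)=\{u\in\mathcal P(G): M_u\text{ is absolutely dilatable}\},$$
$$\mathcal S(G)=\{u\in\mathcal P(G): S_u\text{ is absolutely dilatable}\}.$$

### Previous results

* Le Merdy and Zadeh [LZ, Theorem 3.1] proved that $\mathcal F(G)\subseteq\mathcal S(G)$, with equality when $G$ is amenable. At the end of their Section 3 they leave open whether equality always holds.
* They also proved that $\mathcal S(G)\neq\mathcal P(G)$ for the symmetric group on three letters [LZ, Theorem 5.3 and its proof].
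* If $G$ is abelian, then $\mathcal F(G)=\mathcal P(G)$ [AD, Remark 6.3(a)]. On any $G$, every real-valued $u\in\mathcal P(G)$ lies in $\mathcal F(G)$ [Ri].

There is a parallel problem for completely bounded $L^p$ multiplier norms, where transference holds on amenable groups [NR]. González-Pérez, Parcet, Pérez García and Wang [GPPW] recently disproved it for groups containing a nonabelian free group; see also [Ar]. Their examples do not bear on the present question, since for $u\in\mathcal P(G)$ all those norms equal $1$. To my knowledge, no group with $\mathcal F(G)\ne\mathcal S(G)$ was known.

### New results

**Theorem A.** *Every nonamenable discrete group $G$ carries a function $u\in\mathcal P(G)$ such that $S_u$ is absolutely dilatable and $M_u$ is not. Consequently,*
$$\mathcal F(G)=\mathcal S(G)\iff G\text{ is amenable}.$$

**Theorem B.** *Every nonabelian discrete group $G$ carries a function $u\in\mathcal P(G)$ such that neither $S_u$ nor $M_u$ is absolutely dilatable.*

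This settles both inclusions for every discrete group:

| $G$ | Relation |
|---|---|
| abelian | $\mathcal F=\mathcal S=\mathcal P$ |
| amenable and nonabelian | $\mathcal F=\mathcal S\subsetneq\mathcal P$ |
| nonamenable | $\mathcal F\subsetneq\mathcal S\subsetneq\mathcal P$ |

Theorem A needs no free subgroup, and it applies to torsion groups. We do not address the $L^p$ problem or non-discrete groups.

### Method

A dilation of $S_u$ amounts to a family of unitaries with Gram kernel $u(s^{-1}t)$. A dilation of $M_u$ amounts to an equivariant such family. We write certain invariant kernels as sums of two non-invariant ones, and realize these separately. We then show that an equivariant realization would contradict the trace property of the group von Neumann algebra.

Several tools are classical. Row–column splittings on nonamenable groups come from the theory of Littlewood functions (Varopoulos, Bożejko, Wysoczański [Wy]). Clifford algebras and crossed products are used as in [Ri]. Lemma 3 is a form of Arveson's product rule for spectral subspaces. Lemma 4 uses a matrix product of Rudin–Shapiro type. Section 5 separates off a uniformly integrable part in the manner of Kadec and Pełczyński.

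## 2. Preliminaries

We use two published characterizations.

First, by [DL, Theorem 1.1], in the form stated in [LZ, Theorem 2.5], $u\in\mathcal S(G)$ if and only if $u(st^{-1})=\tau(v_t^*v_s)$ for unitaries $v_s$ in some $(N,\tau)$. With $d_s=v_{s^{-1}}^*$, the condition becomes
$$u(s^{-1}t)=\tau(d_s^*d_t)\quad(s,t\in G),\qquad d_s\text{ unitary}.\tag{1}$$

Second, by [HM, Theorem 4.4], $M_u$ is absolutely dilatable if and only if it is *factorizable*. This means that $M_u=\mathbb E_JJ'$ for two normal unital trace preserving embeddings $J,J'$ of $VN(G)$ into some $(N,\tau)$.

**Lemma 1.**

(a) *A function $u$ lies in $\mathcal F(G)$ if and only if there are a trace preserving action $\alpha$ of $G$ on some $(N,\tau)$ and unitaries $d_g\in N$ with*
$$d_{gs}=d_g\alpha_g(d_s),\qquad u(g)=\tau(d_g).$$
*These unitaries satisfy (1).*

(b) *If $\mathcal F\neq\mathcal S$ for a subgroup or a quotient of $G$, then $\mathcal F(G)\ne\mathcal S(G)$.*

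*Proof.* (a) In a dilation of $M_u$, the trace is a state because $J$ is unital and trace preserving. Take $\alpha_g=\operatorname{Ad}J(\lambda(g))$ and $d_g=\beta(J(\lambda(g)))\,J(\lambda(g))^*$.

Conversely, let $v_g$ be the canonical unitaries of $N\rtimes_\alpha G$. The representations $g\mapsto v_g$ and $g\mapsto d_gv_g$ have trace zero off the identity. They therefore extend to trace preserving embeddings $J,J'$ of $VN(G)$, and $\mathbb E_JJ'=M_u$.

Finally, $d_s^*d_t=\alpha_s(d_{s^{-1}t})$ gives (1).

(b) Let $u$ be a counterexample on a subgroup $G_0$, with unitaries $d_g$ as in (1). Extend $u$ by zero. Choose representatives $r$ of the left cosets of $G_0$ and independent uniform variables $z_r\in\mathbb T$. The unitaries $d'_{rg}=z_r\otimes d_g$ show that the extension lies in $\mathcal S(G)$. It does not lie in $\mathcal F(G)$, since the condition in (a) passes to subgroups.

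Now let $u$ be a counterexample on a quotient $G/G_0$. Its pullback lies in $\mathcal S(G)$ by (1). Suppose the pullback has $d,\alpha$ as in (a). For $n\in G_0$ we have $\tau(d_n)=1$, so $d_n=1$. Hence $d_{gn}=d_g$ and $\alpha_n(d_g)=d_{ng}=d_g$. Thus $d$ and $\alpha$ descend to $G/G_0$ on the fixed point algebra $N^{G_0}$, a contradiction. ∎

Recall the Clifford construction. For a Hilbert space $\mathcal H$ with a conjugation, there is a linear map $\gamma$ from $\mathcal H$ into some $(N,\tau)$ such that
$$\tau(\gamma(\xi)^*\gamma(\xi'))=\langle\xi,\xi'\rangle,\qquad \|\gamma(\xi)\|=\|\xi\|\ \text{ for real }\xi .\tag{2}$$
In particular, $\|\gamma(\xi)\|\le\sqrt2\|\xi\|$ for all $\xi$.

Let $(e_s)$ be the standard basis of $\ell^2G$. We identify an operator $K$ with its kernel $K(s,t)=\langle e_s,Ke_t\rangle$. For bounded self-adjoint $K$, define
$$p(K)=\inf\Big\{\sup_s\|x_s\|^2:\ x_s\in (N,\tau),\ \ \tau(x_s^*x_t)=K(s,t)\text{ for all }s\ne t\Big\},$$
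where $(N,\tau)$ may vary. The diagonal of $K$ plays no role.

**Lemma 2.**

(a) *If $c>p(K)$, there are unitaries $d_s$ with $K(s,t)=c\,\tau(d_s^*d_t)$ for all $s\neq t$.*

(b) *The functional $p$ is positively homogeneous and subadditive.*

(c) $p(K)\le4\|K\|$.

*Proof.* (a) A contraction $x$ in a finite von Neumann algebra equals $v|x|$ with $v$ unitary. So it is the mean of the two unitaries $v(|x|\pm i\sqrt{1-|x|^2})$. Apply this to $x_s/\sqrt c$, and let $d_s$ be one of the two unitaries, chosen with equal probabilities and independently for different $s$. These $d_s\in L^\infty(\{\pm\}^G)\bar\otimes N$ work.

(b) Homogeneity is clear. For subadditivity, use (a) and a direct sum with a weighted trace.

(c) The positive operator $K+\|K\|1$ is the Gram kernel of vectors of squared norm at most $2\|K\|$. Apply $\gamma$ to them. ∎

**Lemma 3.** *Let $V$ be a unitary on $\mathcal H$, let $\Phi:\mathcal H\to L^2(N)$ be bounded and linear, and let $f\in C^\infty(\mathbb T)$. Put*
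$$[x,y]_f=\sum_{n\in\mathbb Z}\hat f(n)\,\Phi(V^nx)^*\Phi(V^ny)\in L^1(N).$$
*Suppose $x,y$ lie in the spectral subspaces of $V$ for closed sets $A,B\subseteq\mathbb T$. If $f$ equals a constant $c$ near $\bar AB$, then $[x,y]_f=c\,\Phi(x)^*\Phi(y)$.*

*Proof.* We may assume $c=0$. Choose smooth $a,b$, equal to $1$ on $A,B$ respectively, such that $f(\bar zz')\overline{a(z)}b(z')$ vanishes identically on $\mathbb T^2$. By absolute convergence, the linear map
$$\sum c_{jk}\bar z^jz'^k\mapsto\sum c_{jk}\Phi(V^jx)^*\Phi(V^ky)$$
is well defined on $C^\infty(\mathbb T^2)$. It sends the above function to $[a(V)x,b(V)y]_f=[x,y]_f$. ∎

## 3. What nonamenability provides

Let $\rho(g)e_t=e_{tg^{-1}}$, and let $\mathcal M=\rho(G)''=\lambda(G)'$. The elements of $\mathcal M$ are the bounded operators whose kernels depend only on $s^{-1}t$. The algebra $\mathcal M$ has the trace $\operatorname{tr}K=K(1,1)$, with associated norm $\|\cdot\|_2$. We write $\rho(a)=\sum a(g)\rho(g)$; this operator has kernel $a(s^{-1}t)$.

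**Lemma 4.** *Let $G$ be finitely generated and nonamenable, and let $\eta>0$. There is a finitely supported $a$ such that $A=\rho(a)$ satisfies*
$$\|A\|\le1,\qquad\|A\|_2^2\ge\tfrac15,\qquad A=R+C.$$
*Here $R$ and $C$ are bounded operators obtained by partitioning the entries of $A$. Every row of $R$ and every column of $C$ has $\ell^2$ norm at most $\eta$.*

*Proof.* Fix $0<r\le1/6$ with $140\sqrt r<\eta^2$. By Kesten's theorem [Ke], after taking a convolution power, there is a finitely supported symmetric probability measure $\mu$ with $\|\rho(\mu)\|\le r$. List its support as $g_1,\dots,g_n$, and put $\mu_j=\mu(g_j)\le r$.

Let $\omega_j$ be independent uniform signs. Let $A=\rho(a)$ be the $(1,2)$ entry of the unitary
$$\prod_{j=1}^n\begin{pmatrix}\sqrt{1-\mu_j}&\omega_j\sqrt{\mu_j}\,\rho(g_j)\\-\omega_j\sqrt{\mu_j}\,\rho(g_j)^*&\sqrt{1-\mu_j}\end{pmatrix}.$$
Then $\|A\|\le1$. For $J=\{j_1<j_2<\cdots\}\subseteq\{1,\dots,n\}$, put
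$$\omega_J=\prod_{j\in J}\omega_j,\qquad p_J=\prod_{j\in J}\mu_j\prod_{j\notin J}(1-\mu_j),\qquad g_J=g_{j_1}g_{j_2}^{-1}g_{j_3}\cdots.$$
Expanding gives $A=\sum_{|J|\text{ odd}}\pm\,\omega_J\sqrt{p_J}\,\rho(g_J)$, with deterministic signs $\pm$. Therefore
$$\mathbb E\|A\|_2^2=\sum_{|J|\text{ odd}}p_J=\frac{1-\prod_j(1-2\mu_j)}2\ge\frac{1-e^{-2}}2>\frac25 .$$

Put $f=a^2$ pointwise, and
$$\nu(g)=\sum_{|J|\text{ odd},\ g_J=g}3^{|J|}p_J .$$
Bonami's inequality [Bo] states that $\big(\mathbb E(\sum c_J\omega_J)^4\big)^{1/2}\le\sum3^{|J|}c_J^2$ for real $c_J$. It gives $\mathbb Ef(g)^2\le\nu(g)^2$.

We have $\sum_g\nu(g)\le\prod(1+2\mu_j)\le e^2$. Since $\mu$ is symmetric, $\nu\le\sum_{k\ge1}3^k\mu^{*k}$ pointwise, so $\|\rho(\nu)\|\le6r$. The function $f$ vanishes off the support of $\nu$, and on that support $f\le r^{-1/2}\nu+r^{1/2}f^2/\nu$. Hence
$$\mathbb E\|\rho(f)\|\le(6+e^2)\sqrt r\le14\sqrt r .$$
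So some choice of signs satisfies $\|A\|_2^2-\|\rho(f)\|/(70\sqrt r)\ge1/5$. Fix it. Then $\|A\|_2^2\ge1/5$ and $\|\rho(f)\|\le70\sqrt r$.

The operator $M=\rho(f)+\rho(f)^*$ has norm less than $\eta^2$, and $M(s,t)=M(t,s)\ge|A(s,t)|^2$. Take a strictly positive $\psi_0\in\ell^2G$ and put $\psi=\sum_{k\ge0}\eta^{-2k}M^k\psi_0$. Then $\psi>0$ and $M\psi\le\eta^2\psi$ pointwise.

Assign the entry $(s,t)$ to $R$ if $\psi(t)\ge\psi(s)$, and to $C$ otherwise. Then
$$\sum_t|R(s,t)|^2\le\frac{(M\psi)(s)}{\psi(s)}\le\eta^2,\qquad\sum_s|C(s,t)|^2\le\frac{(M\psi)(t)}{\psi(t)}\le\eta^2.$$
Both matrices are dominated entrywise by $\rho(|a|)$, so they are bounded. ∎

The conclusions of Lemma 4 persist when $A$ is replaced by $\rho(g)A\rho(g')$.

Given $h\in G$, let $H=\langle h\rangle$ and $w=\rho(h^{-1})$, so that $we_s=e_{sh}$. For a left coset $x\in G/H$, let $q_x$ be the projection onto $\ell^2(x)$. It commutes with $w$. For $X\in B(\ell^2G)$, define
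$$\Delta(X)=\sum_xq_xXq_x,\qquad\|X\|_H=\sup_x\|Xq_x\|=\|\Delta(X^*X)\|^{1/2}.$$

Recall that $G$ is *ICC* if all its nontrivial conjugacy classes are infinite. In that case $\mathcal M$ is a factor.

**Proposition 5.** *Let $G$ be finitely generated, nonamenable and ICC. There are $\theta,\kappa>0$ such that, for every $\delta\in(0,1)$, the following objects exist.*

(i) *An element $h\in G$, numbers $\chi,\zeta\in\mathbb T$, and a closed arc $I$ centred at $1$, possibly $\{1\}$. If $h$ has finite order $n$, then $\chi^n=\zeta^n=1$. With $I^2=I\cdot I$, we have*
$$\zeta I^2\cap(I^2\cup\bar\zeta I^2)=\emptyset.\tag{3}$$
*The projections*
$$P_0=1_{\chi I}(w),\qquad P_+=1_{\chi\zeta I}(w),\qquad P_-=1_{\chi\bar\zeta I}(w),$$
*which are mutually orthogonal by (3), all have trace $\theta$.*

(ii) *A contraction $\Lambda\in P_-\mathcal MP_+$ with $\operatorname{tr}(\Lambda^*\Lambda)\ge\kappa$.*

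(iii) *Projections $Q_0,Q_1\in B(\ell^2G)$ with*
$$Q_0+Q_1=P_-,\qquad\|Q_0\|_H\le\delta,\qquad\|Q_1\Lambda\|_H\le\delta .$$

*Proof.* Since $G$ is nonabelian, we can fix $h_0$ with $h_0^2\ne1$. We first find the data in (i) and a contraction $A=R+C\in\mathcal M$ with
$$\|P_-AP_+\|_2^2\ge\kappa,\qquad\|R^*\|_H\le\delta^2/2,\qquad\|C\|_H\le\delta^2/2.\tag{4}$$

*Case 1: $h_0$ has finite order $n\ge3$.* Take $h=h_0$, $\chi=1$, $\zeta=e^{2\pi i/n}$, $I=\{1\}$ and $\theta=1/n$. Apply Lemma 4 with $\eta=\delta^2/(2\sqrt n)$. Since each coset has $n$ elements, the last two bounds in (4) hold for $A$ and all its translates.

For a projection $P\in\mathcal M$, the $\|\cdot\|_2$-closed convex hull of $\{\rho(g)^*P\rho(g):g\in G\}$ contains $\operatorname{tr}(P)1$. Indeed, its element of least norm is conjugation invariant, hence scalar. So for every $X\in\mathcal M$,
$$\sup_g\|P\rho(g)X\|_2^2\ge\operatorname{tr}(P)\|X\|_2^2,$$
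and likewise on the right. Some translate $\rho(g)A\rho(g')$ therefore satisfies (4) with $\kappa=\theta^2/20$.

*Case 2: $h_0$ has infinite order.* Apply Lemma 4 with $\eta=\delta^2/2$.

Let $G_\infty$ be the set of elements that commute with some positive power of $h_0$. It is a subgroup. It is proper, since otherwise finite generation would make a positive power of $h_0$ central. After multiplying $A$, if necessary, by $\rho(g)$ with $g\notin G_\infty$, we may assume
$$\sum_{g\notin G_\infty}|a(g)|^2\ge\tfrac1{10}.$$

Let $\Sigma=\operatorname{supp}a$. For $g\notin G_\infty$, the conjugates $h_0^mgh_0^{-m}$ are pairwise distinct. So for large $m$, the element $h=h_0^m$ satisfies
$$H\cap(\Sigma\Sigma^{-1}\cup\Sigma^{-1}\Sigma)=\{1\},\qquad hgh^{-1}\notin\Sigma\quad(g\in\Sigma\setminus G_\infty).$$
By the first property, distinct columns of $A$ indexed by one coset of $H$ have disjoint supports, and so do distinct rows. This gives the last two bounds in (4). By the second property,
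$$\|wA-Aw\|_2^2=\sum_g|a(hgh^{-1})-a(g)|^2\ge\tfrac1{10}.$$

Let $I=\{e^{it}:|t|\le\pi/200\}$, $z_j=e^{2\pi ij/200}$ and $E_j=1_{z_jI}(w)$ for $j\in\mathbb Z/200\mathbb Z$. The operator $w$ is a direct sum of bilateral shifts. Hence the $E_j$ sum to $1$ and have trace $\theta=1/200$.

If $j,k$ have cyclic distance at most $4$, then $\|[w,E_jAE_k]\|_2\le\frac{\pi}{20}\|E_jAE_k\|_2$. By orthogonality of the spaces $E_j\mathcal ME_k$,
$$\frac1{10}\le\Big(\frac\pi{20}\Big)^2+4\sum_{\operatorname{dist}(j,k)\ge5}\|E_jAE_k\|_2^2 .$$
So some pair at distance at least $5$ satisfies $\|E_jAE_k\|_2^2\ge\kappa:=1/(80\cdot200^2)$. Write $z_k=\chi\zeta$ and $z_j=\chi\bar\zeta$, where $\zeta=e^{i\varphi}$ and $5\pi/200\le|\varphi|\le\pi/2$. Then (3) holds, $P_+=E_k$ and $P_-=E_j$. This proves (4).

*Conclusion in both cases.* Put $\Lambda=P_-AP_+$, $R'=P_-RP_+$ and $C'=P_-CP_+$. Since $P_\pm$ commute with every $q_x$, both $\|R'^*\|_H$ and $\|C'\|_H$ are at most $\delta^2/2$.

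Let $Q_0=1_{(\delta^2/4,\infty)}(R'R'^*)\le P_-$ and $Q_1=P_--Q_0$. From $Q_0\le4\delta^{-2}R'R'^*$ we get $\|Q_0\|_H\le\delta$. From $\|Q_1R'\|\le\delta/2$ we get $\|Q_1\Lambda\|_H\le\delta/2+\delta^2/2\le\delta$. ∎

## 4. The symbols and their Schur dilations

Fix the data of Proposition 5. Since $\mathcal M$ is a factor, there is $U\in\mathcal M$ with $U^*U=P_+$ and $UU^*=P_0$. For $\varepsilon,\sigma>0$, define
$$K_\varepsilon=P_0+\varepsilon(U+U^*)+\varepsilon^2\big(2P_++P_-+\Lambda+\Lambda^*+\sigma1\big)\in\mathcal M.\tag{5}$$
Its trace is $k_\varepsilon=\theta+\varepsilon^2(3\theta+\sigma)$. Define $u_\varepsilon$ by
$$u_\varepsilon(s^{-1}t)=K_\varepsilon(s,t)/k_\varepsilon.$$

**Proposition 6.** *There is $C_0>0$, depending only on $\theta$, such that $u_\varepsilon\in\mathcal S(G)$ whenever $\sigma=C_0\delta$ and $0<\varepsilon\le\delta$.*

*Proof.* All implied constants in this proof depend only on $\theta$. Put
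$$B=P_-+\Lambda,\qquad F_0=Q_1\Lambda-Q_0.$$
Then
$$Q_1B=P_-+F_0,\qquad Q_0B=\Lambda-F_0,\qquad\|F_0\|\le2,\qquad\|F_0\|_H\le2\delta.\tag{6}$$
Define
$$K'=P_0+\varepsilon(U+U^*)+\varepsilon^2(P_++B^*Q_1B),$$
$$K''=B^*Q_0B+P_+-\Lambda^*\Lambda.$$
Since $B^*(Q_0+Q_1)B=P_-+\Lambda+\Lambda^*+\Lambda^*\Lambda$, we have $K_\varepsilon=K'+\varepsilon^2K''+\varepsilon^2\sigma1$. We shall prove
$$p(K'')\le\theta+O(\delta),\qquad p(K')\le\theta+2\theta\varepsilon^2+O(\delta\varepsilon^2).\tag{7}$$
For $C_0$ large enough, Lemma 2(b) then gives $p(K_\varepsilon)<k_\varepsilon$. Lemma 2(a) with $c=k_\varepsilon$ gives (1), since the diagonal of $K_\varepsilon$ equals $k_\varepsilon$. In particular, $u_\varepsilon$ is positive definite.

*Step 1: a real structure.* Choose phases $c_s\in\mathbb T$ with $c_{sh}=\bar\chi c_s$. This is possible by (i). In the basis $(c_se_s)$, the operator $\bar\chi w$ is a permutation matrix.

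Let $\bar X$ denote the entrywise conjugate of $X$ in this basis, and call $X$ *real* if $\bar X=X$. Then
$$\bar P_0=P_0,\qquad\bar P_\pm=P_\mp.$$
Conjugation is multiplicative, commutes with $\Delta$, and preserves $\|\cdot\|_H$.

The same argument with $\chi\zeta$ in place of $\chi$ shows that $P_+$ has a real matrix after another change of the basis by phases.

*Step 2: the bound for $K''$.* In $\ell^2G\oplus\ell^2G$, put
$$\xi_s=\big(Q_0Be_s,\ (P_+-\Lambda^*\Lambda)^{1/2}e_s\big),\qquad\xi'_s=\big(\Lambda e_s,\ (P_+-\Lambda^*\Lambda)^{1/2}e_s\big).$$
These families have Gram kernels $K''$ and $P_+$ respectively, and $\|\xi_s-\xi'_s\|\le2\delta$ by (6).

By Step 1, suitable unimodular multiples of the $\xi_s'$ have real inner products. They are therefore real vectors for some conjugation of $\ell^2G\oplus\ell^2G$. The corresponding Clifford map satisfies $\|\gamma(\xi_s)\|\le\sqrt\theta+2\sqrt2\,\delta$. This is the first bound in (7).

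*Step 3: a random real operator.* Let $Z=\sum_xz_xq_x$, where the $z_x$, $x\in G/H$, are independent and uniform on $\mathbb T$. Then $Z$ commutes with $P_0$, $P_\pm$ and all diagonal operators. Also $\bar Z=Z^*$, and
$$\mathbb E[Z^{-2}TZ^2]=\Delta(T)\quad\text{for every deterministic operator }T.\tag{8}$$
We construct a real random operator $X=P_0X$ with zero diagonal such that $\|X\|=O(1)$ and
$$\mathbb E[Z^*XZ]=U,\qquad\big\|\mathbb E[Z^*X^*XZ]-P_+-B^*Q_1B\big\|=O(\delta).\tag{9}$$

First we check that $\Delta(U)=0$. The operator $\Delta(U)$ has an invariant kernel supported on $\{s^{-1}t\in H\}$, so it commutes with $w$. It also equals $P_0\Delta(U)P_+$, so it vanishes. Hence $\Delta(\bar U)=0$ too.

Put
$$F=F_0-\Delta(F_0),\qquad Y=Z^*\bar UZ^2.$$
Then $\Delta(F)=0$, $\|F\|_H\le2\delta$ and $\|F-F_0\|\le2\delta$. Moreover $Y^*Y=P_-$, $YY^*=P_0$, and $\mathbb E[Z^*Y]=0$ by (8).

Let
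$$X_0=Y(P_-+F)Z^*,\qquad X_1=X_0+\bar X_0 .$$
Then $X_1=P_0X_1$ is real. Since $\bar Y=ZUZ^{-2}$,
$$X_1Z=ZU+Y(P_-+F)+ZUZ^{-2}\bar FZ^2.\tag{10}$$
By (8), $\mathbb E[Z^*X_1Z]=U+0+U\Delta(\bar F)=U$.

Let $\Gamma$ be the diagonal part of $X_1$. It is real, and $\mathbb E\Gamma$ is the diagonal part of $U$, which is zero. In the expression $X_0=Z^*\bar UZ+YFZ^*$, the first term has zero diagonal and the second has columns of norm at most $2\delta$. So $\|\Gamma\|\le4\delta$. Define
$$X=X_1-\theta^{-1}P_0\Gamma .$$
This operator is real, equals $P_0X$, and has norm $O(1)$. Its diagonal vanishes because the diagonal of $P_0$ equals $\theta$. Also $\mathbb E[Z^*XZ]=U-\theta^{-1}P_0\mathbb E\Gamma=U$.

For the second part of (9), use the norm $\|\mathbb E[T^*T]\|^{1/2}$ on random operators $T$. This is the operator norm from $\ell^2G$ to the space of square integrable $\ell^2G$-valued random variables. By (8), the last term of (10) has norm at most $\|\Delta(\bar F^*\bar F)\|^{1/2}\le2\delta$. So by (6), in this norm,
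$$XZ=ZU+YQ_1B+O(\delta).$$
Since $\mathbb E[Z^*Y]=0$,
$$\mathbb E\big[(ZU+YQ_1B)^*(ZU+YQ_1B)\big]=P_++B^*Q_1B.$$
This proves (9).

*Step 4: the bound for $K'$.* By (9) and (6), uniformly in $s$,
$$n_s:=\mathbb E\|Xe_s\|^2=2\theta+O(\delta).$$
Let $\Theta$ be the random diagonal operator with entries $\Theta_s=(n_s-\|Xe_s\|^2)/(2\theta)$. It is real, has norm $O(1)$, and has mean zero. Define the real operator
$$W=P_0+\varepsilon X+\varepsilon^2P_0\Theta.$$
Since $\langle P_0e_s,Xe_s\rangle=X(s,s)=0$, for every outcome we have
$$\|We_s\|^2=\theta(1+\varepsilon^2\Theta_s)^2+\varepsilon^2\|Xe_s\|^2=\theta+\varepsilon^2n_s+O(\varepsilon^4).$$

Each $WZe_s$ is a unimodular multiple of a real vector. Regard $x_s=\gamma(WZe_s)$ as an element of $L^\infty(\mathbb T^{G/H})\bar\otimes N$. By (2),
$$\|x_s\|^2\le\theta+2\theta\varepsilon^2+O(\delta\varepsilon^2).$$
The Gram kernel of the $x_s$ is
$$\mathbb E[Z^*W^*WZ]=P_0+\varepsilon(U+U^*)+\varepsilon^2\,\mathbb E\big[Z^*X^*XZ+P_0\Theta+\Theta P_0\big]+O(\varepsilon^3).$$
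By (9) and $\mathbb E\Theta=0$, this differs from $K'$ by $O(\delta\varepsilon^2)$ in operator norm. Lemma 2(b) and (c) give the second bound in (7). ∎

## 5. There is no Fourier dilation

**Proposition 7.** *Fix the data of Proposition 5, and fix $0<\sigma<(\kappa/6)^4$. Then $u_\varepsilon\notin\mathcal F(G)$ for all sufficiently small $\varepsilon>0$.*

*Proof.* Note that $\kappa\le\theta\le1/3$ and $\sigma<1$. Suppose $u_\varepsilon\in\mathcal F(G)$ along a sequence $\varepsilon\to0$.

For each such $\varepsilon$, take $N_\varepsilon$, $\alpha$ and $d$ from Lemma 1(a). The formula $\pi_\varepsilon(g)x=d_g\alpha_g(x)$ defines a unitary representation of $G$ on $L^2(N_\varepsilon)$. The map $D_\varepsilon e_s=\sqrt{k_\varepsilon}\,d_s$ extends to a bounded operator with
$$D_\varepsilon^*D_\varepsilon=K_\varepsilon,\qquad D_\varepsilon\lambda(g)=\pi_\varepsilon(g)D_\varepsilon .$$
Put
$$b=D_\varepsilon P_0e_1,\qquad y_\pm=\varepsilon^{-1}D_\varepsilon P_\pm e_1,\qquad r=\varepsilon^{-1}D_\varepsilon(1-P_0-P_+-P_-)e_1,$$
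and $y=y_++y_-+r$. Since $d_1=1$, we have $b=\sqrt{k_\varepsilon}\,1-\varepsilon y$. By (5),
$$\|y_+\|_2^2=(2+\sigma)\theta\le1,\qquad\|y_-\|_2^2=(1+\sigma)\theta\le1,\qquad\|r\|_2^2\le\sigma.\tag{11}$$

*Step 1: a relation between $y_+$ and $y_-^*$.* Let $V=\pi_\varepsilon(h)$. The operators $w$ and $\lambda(h)$ agree on their common reducing subspace $\ell^2H$, which contains $e_1$. Therefore $b,y_+,y_-$ lie in the spectral subspaces of $V$ for $\chi I$, $\chi\zeta I$, $\chi\bar\zeta I$ respectively.

By (3), there is a smooth $f:\mathbb T\to[0,1]$ equal to $1$ near $\zeta I^2$ and to $0$ near $I^2\cup\bar\zeta I^2$. The operator $f(\alpha_h)=\sum\hat f(n)\alpha_h^n$ is a contraction on $L^2(N_\varepsilon)$. Its norm on $L^1(N_\varepsilon)$ is at most $\sum|\hat f(n)|$. It annihilates $1$, because $f(1)=0$.

We have $\alpha_h(x^*x')=(Vx)^*(Vx')$ for $x,x'\in L^2(N_\varepsilon)$. So Lemma 3, with $\Phi$ the identity, shows that

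* $f(\alpha_h)$ annihilates $b^*b$, $b^*y_-$ and $y_+^*b$;
* $f(\alpha_h)$ fixes $b^*y_+$ and $y_-^*b$.

Write $O_1(\varepsilon)$ for an element whose $L^1$ norm is at most a constant times $\varepsilon$, the constant being independent of $\varepsilon$. From
$$b^*b=k_\varepsilon1-\varepsilon\sqrt{k_\varepsilon}\,(y+y^*)+\varepsilon^2y^*y$$
and $k_\varepsilon\ge\theta$, we get $f(\alpha_h)(y+y^*)=O_1(\varepsilon)$.

Replacing $b$ by $\sqrt{k_\varepsilon}\,1$ changes each of $b^*y_\pm$ and $y_\pm^*b$ by $O_1(\varepsilon)$. So, up to $O_1(\varepsilon)$, the operator $f(\alpha_h)$ fixes $y_+$ and $y_-^*$ and annihilates $y_-$ and $y_+^*$. Consequently,
$$y_++y_-^*=-f(\alpha_h)(r+r^*)+O_1(\varepsilon).\tag{12}$$

*Step 2: passing to the limit.* Let $\mathcal H$ be the Hilbert space ultraproduct of the spaces $L^2(N_\varepsilon)$ along a free ultrafilter on our sequence. Let $\pi$ be the resulting representation of $G$. Let $\mathcal K\subseteq\mathcal H$ be the closure of the classes of sequences bounded in operator norm, and let $\Pi$ be the projection onto $\mathcal K$.

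The subspace $\mathcal K$ is invariant under $\pi(G)$ and under the antiunitary $x\mapsto x^*$. So $\Pi$ commutes with both. A sequence that is bounded in $L^2$ and tends to zero in $L^1$ is orthogonal to $\mathcal K$.

From now on, $y_\pm$ denote the classes in $\mathcal H$. Applying $\Pi$ to (12) gives $\|\Pi y_+\|\le\|\Pi y_-\|+2\sqrt\sigma$. By (11),
$$\|\Pi y_+\|^2\le\|\Pi y_-\|^2+8\sqrt\sigma.\tag{13}$$

Let $D_0,D_+,D_-:\ell^2G\to\mathcal H$ be induced by the bounded sequences $D_\varepsilon P_0$, $\varepsilon^{-1}D_\varepsilon P_+$ and $\varepsilon^{-1}D_\varepsilon P_-$. They intertwine $\lambda$ and $\pi$, and $y_\pm=D_\pm e_1$. By (5),
$$D_0^*D_0=P_0,\quad D_0^*D_+=U,\quad D_0^*D_-=0,\quad D_-^*D_+=\Lambda,\quad D_-^*D_-=(1+\sigma)P_-.\tag{14}$$
Since $\|D_\varepsilon(1-P_0)\|\to0$, the vector $D_0e_s$ is the class of $(\sqrt{k_\varepsilon}\,d_s)$. Hence the range of $D_0$ lies in $\mathcal K$.

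*Step 3: the contradiction.* Let $a=D_0Ue_1\in\mathcal K$. By (14), $\|a\|^2=\langle a,y_+\rangle=\theta$. Therefore
$$\|\Pi y_+\|^2=\theta+\|\Pi y_+-a\|^2.$$
By (11),
$$\|\Pi y_-\|^2=(1+\sigma)\theta-\|(1-\Pi)y_-\|^2.$$
Substituting both identities in (13), we obtain
$$\|\Pi y_+-a\|^2+\|(1-\Pi)y_-\|^2\le9\sqrt\sigma.\tag{15}$$

Let $z=D_-\Lambda e_1$. By (14),
$$\|z\|\le1,\qquad\langle z,a\rangle=0,\qquad\langle z,y_+\rangle=\operatorname{tr}(\Lambda^*\Lambda)\ge\kappa.$$
The positive operator $T=D_-^*(1-\Pi)D_-$ commutes with $\lambda(G)$, so it belongs to $\mathcal M$. The trace property and $\|\Lambda\|\le1$ give
$$\|(1-\Pi)z\|^2=\operatorname{tr}(\Lambda^*T\Lambda)=\operatorname{tr}(T^{1/2}\Lambda\Lambda^*T^{1/2})\le\operatorname{tr}T=\|(1-\Pi)y_-\|^2.$$
Together with (15), this yields
$$\kappa\le\big|\langle z,\Pi y_+-a\rangle\big|+\big|\langle(1-\Pi)z,y_+\rangle\big|\le6\sigma^{1/4}<\kappa,$$
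a contradiction. ∎

**Proof of Theorem A.** Let $G$ be nonamenable. It has a finitely generated nonamenable subgroup. The quotient of this subgroup by its largest amenable normal subgroup is finitely generated and nonamenable, and it has no nontrivial amenable normal subgroup.

This quotient is ICC. Indeed, its elements with finite conjugacy class form a normal subgroup that is locally virtually abelian, hence amenable, hence trivial. By Lemma 1(b), we may therefore assume that $G$ satisfies the hypotheses of Proposition 5.

The constants $\theta$, $\kappa$ and $C_0$ do not depend on $\delta$. Choose $\delta\in(0,1)$ with $\sigma=C_0\delta<(\kappa/6)^4$, and fix the corresponding data. For all sufficiently small $\varepsilon$, Propositions 6 and 7 give $u_\varepsilon\in\mathcal S(G)\setminus\mathcal F(G)$.

The equality $\mathcal F(G)=\mathcal S(G)$ for amenable $G$ is [LZ, Theorem 3.1]. ∎

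## 6. Proof of Theorem B

Since $\mathcal F(G)\subseteq\mathcal S(G)$, it suffices to find $u\in\mathcal P(G)\setminus\mathcal S(G)$.

Irreducible unitary representations separate the points of $G$, by the Gelfand–Raikov theorem. So there is an irreducible representation $\pi$ on a Hilbert space $\mathcal H$ with nonabelian range. For a unit vector $\xi$, put $u_\xi(g)=\langle\xi,\pi(g)\xi\rangle$. The vector $\xi$ is cyclic. So if $u_\xi\in\mathcal S(G)$, then (1) gives a linear isometry
$$\Phi:\mathcal H\to L^2(N)\quad\text{such that}\quad\Phi(\pi(g)\xi)=d_g\text{ is unitary for every }g.\tag{16}$$
We choose $\xi$ so that this is impossible.

*Case 1: some $V=\pi(h)$ has spectral points $\chi$ and $\chi\zeta$ with $\zeta\notin\mathbb R$.* Choose a nondegenerate closed arc $I$ centred at $1$ that satisfies (3), and choose $f$ as in Section 5. Take unit vectors $\xi_0,\xi_1$ in the spectral subspaces of $V$ for $\chi I$ and $\chi\zeta I$. By irreducibility, there is $g$ with $\langle\pi(g)\xi_0,\xi_1\rangle\ne0$.

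For $0<\varepsilon<1$, put $\xi=\sqrt{1-\varepsilon^2}\,\xi_0+\varepsilon\xi_1$, and suppose (16) holds. Every $\Phi(V^n\xi)$ is unitary, so $[\xi,\xi]_f=f(1)1=0$. On the other hand, Lemma 3 gives
$$[\xi,\xi]_f=\varepsilon\sqrt{1-\varepsilon^2}\,\Phi(\xi_0)^*\Phi(\xi_1).$$
Thus $\Phi(\xi_0)^*\Phi(\xi_1)=0$. The element $y=\varepsilon\Phi(\xi_1)$ then satisfies $d_1^*y=y^*y$, so $\|y\|_1=\varepsilon^2$. Hence
$$|\langle\pi(g)\xi,\xi_1\rangle|=\varepsilon^{-1}|\tau(d_g^*y)|\le\varepsilon .$$
As $\varepsilon\to0$, the left side tends to $|\langle\pi(g)\xi_0,\xi_1\rangle|>0$. So (16) fails for small $\varepsilon$.

*Case 2: every $\pi(g)$ has spectrum in a set of the form $\{\chi,-\chi\}$.* Then every $\pi(g)^2$ is scalar. Rescale two noncommuting elements of $\pi(G)$ to self-adjoint unitaries $A,B$. Since $(AB)^2$ is scalar, $ABA=cB$ for a scalar $c$. Squaring gives $c^2=1$, so $AB=-BA$.

Hence there is a two-dimensional subspace $E$ on which $A,B$ act as the Pauli matrices $\sigma_1,\sigma_3$. Choose a unit vector $\xi\in E$ whose rank one projection is
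$$\tfrac12\Big(1+\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt3}\Big).$$
Conjugation by $\sigma_j$ changes the signs of the other two Pauli matrices. So the four projections onto $\xi,A\xi,B\xi,AB\xi$ span $B(E)$.

We finish with the linear independence argument of [HM, Corollary 2.3]. If (16) holds, then $\Phi$ sends these four vectors to unitaries. In particular, $\Phi(E)\subseteq N$. The sesquilinear map
$$(x,y)\mapsto\Phi(x)^*\Phi(y)-\langle x,y\rangle1$$
on $E\times E$ corresponds to a linear map on $B(E)$. That map vanishes on the four projections, so it is zero. For an orthonormal basis $x,y$ of $E$, the elements $\Phi(x)$ and $\Phi(y)$ are therefore isometries with $\Phi(x)^*\Phi(y)=0$. This is impossible in a finite von Neumann algebra. ∎

## References

[AD] C. Anantharaman-Delaroche, *On ergodic theorems for free group actions on noncommutative spaces*, Probab. Theory Related Fields 135 (2006), 520–546.

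[Ar] C. Arhancet, *Radial Schur multipliers on trees and quantitative Fourier–Schur separation*, arXiv:2610.30832.

[Bo] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970), 335–402.

[DL] C. Duquet and C. Le Merdy, *A characterization of absolutely dilatable Schur multipliers*, Adv. Math. 439 (2024), Paper No. 109492.

[GPPW] A. M. González-Pérez, J. Parcet, J. Pérez García and S. Wang, *Radial Schur multipliers on trees and the failure of Fourier-Schur transference*, arXiv:2610.15881.

[HM] U. Haagerup and M. Musat, *Factorization and dilation problems for completely positive maps on von Neumann algebras*, Comm. Math. Phys. 303 (2011), 555–594.

[Ke] H. Kesten, *Full Banach mean values on countable groups*, Math. Scand. 7 (1959), 146–156.

[LZ] C. Le Merdy and S. Zadeh, *Absolute dilation of Fourier multipliers*, arXiv:2502.18011.

[NR] S. Neuwirth and É. Ricard, *Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group*, Canad. J. Math. 63 (2011), 1161–1187.

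[Ri] É. Ricard, *A Markov dilation for self-adjoint Schur multipliers*, Proc. Amer. Math. Soc. 136 (2008), 4365–4372.

[Wy] J. Wysoczański, *Characterization of amenable groups and the Littlewood functions on free groups*, Colloq. Math. 55 (1988), 261–265.
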